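\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\oG}{\overline{G}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Stretched ideals of almost minimal reduction number]
{An elementary proof of Ozeki's theorem on stretched ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozeki determined the Hilbert function and the depth of the associated graded
ring of a stretched $\m$-primary ideal whose reduction number exceeds its index
of nilpotency by one. We give a short proof of his theorem. It consists of a
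count of lengths and one linear change of the generators of the reduction,
after which the Valabrega--Valla criterion applies. The argument works whenever
the reduction has colength $\e_0(I)+1$ in the associated graded ring.
\end{abstract}

\maketitle

\section{Introduction}

We fix a Cohen--Macaulay local ring $(A,\m)$ of dimension $d>0$, an
$\m$-primary ideal $I$, and a reduction $Q=(a_1,\dots,a_d)$ of $I$ generated by
a system of parameters. We take $A/\m$ to be infinite. This costs nothing, since
the flat extension $A\to A[X]_{\m A[X]}$ preserves all the hypotheses and
invariants below. Write $\ell_A$ for length, and
\[
G=\rmG(I)=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad
HS_I(z)=\sum_{n\ge0}\ell_A(I^n/I^{n+1})z^n
\]
for the associated graded ring and the Hilbert series of $I$. The Hilbert
coefficients $\e_k(I)$ are defined by
\[
\ell_A(A/I^{n+1})=\sum_{k=0}^d(-1)^k\e_k(I)\binom{n+d-k}{d-k}\qquad(n\gg0),
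\]
and $\e_0(I)=\ell_A(A/Q)$. The index of nilpotency and the reduction number are
\[
n_I=\min\{n\ge0\mid I^{n+1}\subseteq Q\},\qquad
r_I=\min\{n\ge0\mid I^{n+1}=QI^n\},
\]
so that $n_I\le r_I$.

Sally \cite{S1} proved that $\rmG(\m)$ is Cohen--Macaulay when $A$ has minimal
multiplicity. When the multiplicity is larger by one, $\rmG(\m)$ still has depth
at least $d-1$, by work of Rossi and Valla \cite{RV1} and of Wang \cite{W}.
Stretched local rings were introduced by Sally \cite{S2}, and the notion was
carried over to ideals by Rossi and Valla \cite{RV2}: one calls $I$
\emph{stretched} (with respect to $Q$) if
\[
Q\cap I^2=QI\qquad\text{and}\qquad \ell_A\bigl((I^2+Q)/(I^3+Q)\bigr)=1.
\]
For such an ideal, $G$ is Cohen--Macaulay exactly when $r_I=n_I$
\cite{S2,RV2}. The next case was settled by Ozeki, and our aim is to give a
simpler proof of his result.

\begin{thm}[{\cite[Theorem 1.1]{O1}}]\label{main}
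Let $I$ be a stretched ideal with $r_I=n_I+1$, and put
$s=\min\{n\ge1\mid Q\cap I^{n+1}\ne QI^n\}$. Then:
\begin{itemize}
\item[$(1)$] $\e_1(I)=\e_0(I)-\ell_A(A/I)+\binom{n_I+1}{2}-s+1$;
\item[$(2)$] $\e_k(I)=\binom{n_I+2}{k+1}-\binom{s}{k}$ for $2\le k\le d$;
\item[$(3)$] $\ell_A(A/I^{n+1})=\sum_{k=0}^d(-1)^k\e_k(I)\binom{n+d-k}{d-k}$
whenever $n\ge\max\{0,n_I-d+1\}$;
\item[$(4)$] $HS_I(z)=h(z)/(1-z)^d$, where
\[
h(z)=\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-n_I+1\}z
+\sum_{2\le i\le n_I+1,\ i\ne s}z^i;
\]
\item[$(5)$] $\depth G=d-1$.
\end{itemize}
\end{thm}

The proof in \cite{O1}, which is the only earlier one known to us, runs through
the Sally module and Vaz Pinto's filtration of it \cite{VP}. It studies a family
of kernels attached to this filtration, identifies one of them with an ideal of
a polynomial ring, and shows that this ideal is free by means of the
Huckaba--Marley bound on $\e_1(I)$ \cite{HM}. None of these tools is needed
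here. Apart from textbook facts, the one result we quote is the criterion of
Valabrega and Valla (Lemma \ref{VV}).

For $x\in I$ let $x^*$ be its class in $G_1=I/I^2$, and put
$\oG=G/(a_1^*,\dots,a_d^*)$. The hypotheses of Theorem \ref{main} serve only to
compute the Hilbert function of $\oG$, and they give
$\ell_A(\oG)=\e_0(I)+1$. So we prove the following statement, in which $I$ need
not be stretched.

\begin{thm}\label{general}
Assume that $\ell_A(\oG)=\e_0(I)+1$. Then there is a least integer $s\ge1$ with
$Q\cap I^{s+1}\ne QI^s$, and
\[
\depth G=d-1,\qquad
(1-z)^dHS_I(z)=\sum_{n\ge0}\ell_A(\oG_n)z^n-z^s .
\]
\end{thm}

The idea is as follows. A count of lengths shows that the equality
$QI^{n-1}\cap I^{n+1}=QI^n$ fails only for $n=s$, and that the failure is due to
a single element $w$. We choose $d-1$ generators of $Q$ in such a way that the
ideal $Q'$ they generate satisfies $w\notin Q'+QI^s$. Then nothing obstructs the
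inductive proof that $Q'\cap I^{n+1}=Q'I^n$ for all $n$, and we are reduced to
dimension one.

The closest earlier result of this kind is Guerrieri's theorem \cite{G} that
$\depth G=d-1$ when $\sum_n\ell_A((Q\cap I^{n+1})/QI^n)=1$. It is a special case
of Theorem \ref{general} (Corollary \ref{guerrieri}). The plan of selecting
$d-1$ suitable generators of $Q$ is, as we recall it, the one she followed, and
we do not claim it as ours. The counts in Section 2 are in substance those of
\cite{RV2} and \cite[Section 2]{O1}, and Proposition \ref{dimone} is also known;
we prove them in full. Our contribution is to combine them with Proposition
\ref{choice}, which shows that only the \emph{first} nonzero module
$(Q\cap I^{n+1})/QI^n$ has to be dealt with.

Section 2 contains the counts of lengths, and Section 3 the choice of
generators. Both theorems are proved in Section 4. Sections 5 and 6 record two
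consequences and an example, and are not needed for the proofs.

\section{Preliminary Steps}

We begin with the quoted result.

\begin{lem}[{\cite[Corollary 2.7]{VV}}]\label{VV}
Let $J$ be generated by an $A$-regular sequence $x_1,\dots,x_k\in I$. Then
$x_1^*,\dots,x_k^*$ is a $G$-regular sequence if and only if
$J\cap I^{n+1}=JI^n$ for all $n\ge0$. In that case
$G/(x_1^*,\dots,x_k^*)\cong\rmG(I/J)$.
\end{lem}

We use the convention $I^n=A$ for $n\le0$. Then
$\oG_n=I^n/(QI^{n-1}+I^{n+1})$ for all $n\ge0$. Put
\[
\alpha_n=\ell_A(I^{n+1}/QI^n)\quad(n\ge-1),\qquad
W_n=(QI^{n-1}\cap I^{n+1})/QI^n\quad(n\ge0).
\]
Note that $\alpha_{-1}=\e_0(I)$, that $\alpha_n=0$ for $n\ge r_I$, and that
$W_0=0$.

\begin{lem}\label{count}
For every $\m$-primary ideal $I$ the following hold.
\begin{itemize}
\item[$(1)$] $\alpha_{n-1}-\alpha_n=\ell_A(\oG_n)-\ell_A(W_n)$ for $n\ge0$.
\item[$(2)$] $\sum_{n\ge0}\ell_A(W_n)=\ell_A(\oG)-\e_0(I)$.
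\item[$(3)$] If $W_i=0$ for all $i<n$, then $W_n=(Q\cap I^{n+1})/QI^n$.
\end{itemize}
\end{lem}

\begin{proof}
The exact sequence
\[
0\to W_n\to I^{n+1}/QI^n\to I^n/QI^{n-1}\to\oG_n\to0
\]
gives (1), and summing over $n$ gives (2). Assertion (3) is clear for $n=0$.
For $n\ge1$, induction and $W_{n-1}=0$ give $Q\cap I^n=QI^{n-1}$; now intersect
with $I^{n+1}$.
\end{proof}

\begin{lem}\label{stretched}
If $I$ is stretched, then
\[
\sum_{n\ge0}\ell_A(\oG_n)z^n
=\ell_A(A/I)+\{\e_0(I)-\ell_A(A/I)-n_I+1\}z+z^2+\dots+z^{r_I}.
\]
In particular $\ell_A(\oG)=\e_0(I)+r_I-n_I$.
\end{lem}

\begin{proof}
As $Q\cap I^2=QI$, the module $\oG_2\cong(I^2+Q)/(I^3+Q)$ has length one. The
ring $\oG$ is generated by $\oG_1$ over $\oG_0=A/I$, so $xy\ne0$ for some
$x,y\in\oG_1$, and then $\oG_2=x\oG_1$. Hence
$\oG_{n+1}=\oG_2\oG_{n-1}=x\oG_n$ for $n\ge1$, and so $\ell_A(\oG_n)\le1$ for
$n\ge2$.

Let $n\ge2$. By Nakayama's lemma, $\oG_n\ne0$ if and only if $n\le r_I$, and
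its quotient $(I^n+Q)/(I^{n+1}+Q)$ is nonzero if and only if $n\le n_I$. The
first fact gives the terms of degree at least two. The second gives
$\ell_A((I^2+Q)/Q)=n_I-1$, whence
$\ell_A(\oG_1)=\ell_A(I/(I^2+Q))=\e_0(I)-\ell_A(A/I)-n_I+1$.
\end{proof}

\section{The choice of generators of the reduction}

In this section $I$ is any $\m$-primary ideal. By a \emph{splitting}
$Q=Q'+(a)$ we mean a system of generators $b_1,\dots,b_{d-1},a$ of $Q$, with
$Q'=(b_1,\dots,b_{d-1})$. Such a system is an $A$-regular sequence, so
$Q':a=Q'$.

The next proposition is the key step.

\begin{prop}\label{choice}
Let $s\ge1$ be an integer such that $Q\cap I^n=QI^{n-1}$ for $1\le n\le s$, and
let $w\in Q\setminus QI^s$. Then there is a splitting $Q=Q'+(a)$ with
$w\notin Q'+QI^s$.
\end{prop}

\begin{proof}
Let $m$ be the largest integer with $w\in Q^m+QI^s$. We have $1\le m\le s$,
because $Q^{s+1}\subseteq QI^s$. Choose a form $p\in A[X_1,\dots,X_d]$ of degree
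$m$ with $w\equiv p(a_1,\dots,a_d)\pmod{QI^s}$, and put $L=Q+I^{s-m+1}$. Since
$Q^mL\subseteq Q^{m+1}+QI^s$, some coefficient of $p$ lies outside $L$.

Let $j\ge0$ be maximal such that all coefficients of $p$ lie in $L+\m^j$. Then
$p(X_1,\dots,X_{d-1},1)$ induces a nonzero polynomial with coefficients in the
$A/\m$-vector space $(L+\m^j)/(L+\m^{j+1})$. As $A/\m$ is infinite, there are
$\lambda_1,\dots,\lambda_{d-1}\in A$ with
\[
c:=p(\lambda_1,\dots,\lambda_{d-1},1)\notin L .
\]
Put $a=a_d$ and $Q'=(a_1-\lambda_1a,\dots,a_{d-1}-\lambda_{d-1}a)$. This is a
splitting, and $w\equiv ca^m$ modulo $Q'+QI^s=Q'+aI^s$.

We can cancel $a$ in low degrees:
\begin{equation}\tag{$*$}
(Q'+I^n):a\ \subseteq\ Q'+I^{n-1}\qquad(1\le n\le s).
\end{equation}
Indeed, if $ax\in Q'+I^n$, then $ax\in Q'+(Q\cap I^n)=Q'+aI^{n-1}$, and
$Q':a=Q'$ gives $x\in Q'+I^{n-1}$.

Suppose now that $w\in Q'+QI^s$. Then $ca^m\in Q'+aI^s$, so
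$ca^{m-1}\in Q'+I^s$. Applying $(*)$ $m-1$ times, we obtain
$c\in Q'+I^{s-m+1}\subseteq L$, a contradiction.
\end{proof}

The induction in the following proof appears in \cite[Proposition 3.7]{MN}, and
the formula is the familiar one for $\depth G\ge d-1$; compare \cite{H,HM,VP}.

\begin{prop}\label{dimone}
Let $Q=Q'+(a)$ be a splitting with $Q'\cap I^{n+1}\subseteq QI^n$ for all
$n\ge0$. Then $\depth G\ge d-1$ and
\[
(1-z)^dHS_I(z)=\sum_{n\ge0}(\alpha_{n-1}-\alpha_n)z^n .
\]
\end{prop}

\begin{proof}
The hypothesis and $Q':a=Q'$ give
\[
Q'\cap I^{n+1}=Q'\cap(Q'I^n+aI^n)=Q'I^n+a(Q'\cap I^n),
\]
so $Q'\cap I^{n+1}=Q'I^n$ for all $n\ge0$, by induction on $n$. Put $A'=A/Q'$
and $I'=IA'$. By Lemma \ref{VV}, $\depth G\ge d-1$ and
$(1-z)^{d-1}HS_I(z)=HS_{I'}(z)$.

Since $a$ is regular on $A'$, we have
$\ell_A(I'^n/aI'^n)=\ell_A(A'/aA')=\alpha_{-1}$. Moreover
\[
I'^{n+1}/aI'^n\cong I^{n+1}/(QI^n+Q'\cap I^{n+1})=I^{n+1}/QI^n .
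\]
Thus $\ell_A(I'^n/I'^{n+1})=\alpha_{-1}-\alpha_n$ for $n\ge0$, and multiplying
$HS_{I'}(z)$ by $1-z$ yields the formula.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{count} (2), exactly one of the modules $W_n$ is nonzero, say
$W_s$, and it has length one. By Lemma \ref{count} (3), $s$ is the least integer
with $Q\cap I^{s+1}\ne QI^s$, and $W_s=(Q\cap I^{s+1})/QI^s$. Pick
$w\in(Q\cap I^{s+1})\setminus QI^s$, and use Proposition \ref{choice} to find a
splitting $Q=Q'+(a)$ with $w\notin Q'+QI^s$.

We check that $Q'\cap I^{n+1}\subseteq QI^n$ by induction on $n$, the case $n=0$
being clear. For $n=s$, the image of $Q'\cap I^{s+1}$ in the simple module $W_s$
misses the class of $w$, so it is zero. For any other $n\ge1$ we have $W_n=0$,
and therefore
\[
Q'\cap I^{n+1}=(Q'\cap I^n)\cap I^{n+1}\subseteq QI^{n-1}\cap I^{n+1}=QI^n .
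\]

Proposition \ref{dimone} and Lemma \ref{count} (1) now give $\depth G\ge d-1$
and the formula for $HS_I(z)$. Finally, the homogeneous system of parameters
$a_1^*,\dots,a_d^*$ of $G$ is not a regular sequence, by Lemma \ref{VV} and
$Q\cap I^{s+1}\ne QI^s$. Hence $\depth G=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $s\ge2$ because $Q\cap I^2=QI$, and $s\le n_I$ because
$Q\cap I^{n_I+1}=I^{n_I+1}\ne QI^{n_I}$. By Lemma \ref{stretched},
$\ell_A(\oG)=\e_0(I)+1$, and Theorem \ref{general} gives (4) and (5).

The rest is read off from $h(z)$. Write $h(z)=\sum_{k=0}^{n_I+1}c_k(z-1)^k$,
with $c_k=0$ for $k>n_I+1$. Then
\[
\sum_{n\ge0}\ell_A(A/I^{n+1})z^n=\frac{h(z)}{(1-z)^{d+1}}
=\sum_{k=0}^d\frac{(-1)^kc_k}{(1-z)^{d+1-k}}+f(z),
\]
where $f(z)$ is a polynomial with no terms of degree greater than $n_I-d$.
Comparing coefficients gives $\e_k(I)=c_k$ for $0\le k\le d$, together with (3).
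Since $z^i$ contributes $\binom ik$ to $c_k$, we find
\begin{align*}
c_1&=\e_0(I)-\ell_A(A/I)-n_I+1+\sum_{i=2}^{n_I+1}i-s\\
&=\e_0(I)-\ell_A(A/I)+\binom{n_I+1}{2}-s+1,\\
c_k&=\sum_{i=2}^{n_I+1}\binom ik-\binom sk=\binom{n_I+2}{k+1}-\binom sk
\qquad(k\ge2).
\end{align*}
These are (1) and (2).
\end{proof}

\section{Applications}

Two known results follow at once.

\begin{cor}[{\cite[Corollary 1.2]{O1}}]
A stretched ideal $I$ with $r_I\le n_I+1$ satisfies $\depth G\ge d-1$.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may assume $r_I=n_I$. Then all $W_n$ vanish, by Lemmas
\ref{stretched} and \ref{count} (2). So $G$ is Cohen--Macaulay, by Lemmas
\ref{count} (3) and \ref{VV}.
\end{proof}

\begin{cor}[\cite{G}]\label{guerrieri}
If $\sum_{n\ge1}\ell_A((Q\cap I^{n+1})/QI^n)=1$, then $\depth G=d-1$.
\end{cor}

\begin{proof}
Each $W_n$ is a submodule of $(Q\cap I^{n+1})/QI^n$, and by Lemma
\ref{count} (3) they do not all vanish. Hence $\ell_A(\oG)=\e_0(I)+1$ by Lemma
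\ref{count} (2), and Theorem \ref{general} applies.
\end{proof}

Corollary \ref{guerrieri} alone does not give Theorem \ref{main} (5). In the
situation of that theorem, for $s\le n\le n_I$ one has $\alpha_n=n_I-n+1$ and
$\ell_A((I^{n+1}+Q)/Q)=n_I-n$, by the counts of Section 2. So
$(Q\cap I^{n+1})/QI^n$ has length one for each of these $n$, and Guerrieri's
hypothesis holds only when $s=n_I$.

\section{Example}

The change of generators in Proposition \ref{choice} cannot be omitted, as one
sees by adjoining a variable to a classical semigroup ring.

\begin{ex}
Let $k$ be an infinite field and $B=k[[u^4,u^5,u^{11}]]\subseteq k[[u]]$, with
maximal ideal $\n$. Then
\[
\n^2=ku^8+ku^9+ku^{10}+u^{12}k[[u]],\qquad \n^n=u^{4n}k[[u]]\quad(n\ge3).
\]
Take $A=B[[v]]$, $I=\m$ and $(a_1,a_2)=(u^4,v)$. The ideal $\m$ is stretched,
with $n_\m=2$, $r_\m=3$ and $s=2$, and $W_2$ is generated by
$w=u^{15}=u^{11}a_1$. The choice $Q'=(a_1)$ fails, since $w\in Q'$. In the proof
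of Proposition \ref{choice} we have $m=1$, $p=u^{11}X_1$ and $L=Q+\m^2$, so we
may take $\lambda_1=1$ and $Q'=(u^4-v)$. The conclusion is that $\depth G=1$ and
$HS_\m(z)=(1+2z+z^3)/(1-z)^2$.
\end{ex}

\end{document}
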